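\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hU}{\hat{U}}
\newcommand{\wmin}{\omega_{\min}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\title[Graded unipotent groups beyond adapted linearisations]{Geometric invariant theory for graded unipotent groups beyond adapted linearisations}
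\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hU=U\rtimes\CC^*$, where $U$ is a graded unipotent group, act linearly on a complex projective variety. The $\hU$-theorem of B\'erczi, Doran, Hawes and Kirwan gives a projective quotient and finitely generated invariants, under a condition on stabilisers, when the linearisation is twisted by a character $\chi$ just above the lowest weight. For an arbitrary action we find two exact thresholds $\sigma\le\tau$, which may lie any number of walls above the lowest weight. For $\chi<\tau$ the locus defined by the Hilbert--Mumford criterion is open and has a complete quotient. Away from the walls, and when this locus is dense, $\chi<\tau$ is necessary and sufficient for the action on it to be proper modulo stabilisers. Below $\tau$, the invariants are finitely generated and define this quotient precisely when $\chi<\sigma$. The threshold $\tau$ is given by an elementary incidence condition on $U$-orbits, and $\sigma$ is a nef threshold. Between them the quotient can be an algebraic space which is not a scheme. We also obtain converses to both parts of the $\hU$-theorem.
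\end{abstract}

\maketitle

In Mumford's geometric invariant theory (GIT) for a reductive group acting on a projective variety \cite{GIT}, every ample linearisation leads to a quotient. The Hilbert--Mumford criterion singles out an open set of semistable points, this set has a projective quotient defined by the invariants, and the group acts properly on the stable points. As the linearisation moves, the quotient changes by wall-crossing \cite{DH,Th}.

All of this can fail for a non-reductive group (see \cite{DK}). B\'erczi, Doran, Hawes and Kirwan recovered much of it for groups $\hU=U\rtimes\lambda(\CC^*)$, where $U$ is unipotent and the one-parameter subgroup $\lambda$ has strictly positive weights on $\Lie U$. Their $\hU$-theorem \cite[Theorem 0.2]{BDHK} assumes a condition called `semistability coincides with stability', and has two parts. Part (i) gives a projective geometric quotient when the linearisation is twisted by an \emph{adapted} rational character, one lying between the two lowest weights. Part (ii) says that the invariants are finitely generated and define this quotient when the character is \emph{well adapted}, that is, sufficiently near the lowest weight.

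The hypothesis has since been weakened, in \cite{BDHK2} and then by Modin \cite{Mo}, whose theorem over $\CC$ asks only that the stabilisers in $U$ have constant dimension on the open Bia\l ynicki-Birula stratum. Relative and stack-theoretic versions are due to Hamilton, Hoskins and Jackson \cite{HHJ} and to Cooper and Modin \cite{CM}, and the variation of these quotients is studied in \cite{BJK}. In these constructions the quotient by $U$ is formed on a single stratum, which $\lambda$ retracts onto its fixed locus. Once the character crosses a wall, several strata are involved and there is no such retraction. In this paper we allow every character and make no assumption on stabilisers, and we determine how far each part of the $\hU$-theorem extends.

Let $\hU$ act linearly on an irreducible complex projective variety $X$ with respect to a very ample line bundle $L$, with $U$ acting nontrivially. Then $X\subseteq\PP(V)$, where $V=H^0(X,L)^*=\bigoplus_\omega V_\omega$ and $\lambda(t)$ acts on $V_\omega$ by $t^\omega$. For $x=[v]$ let $\omega_-(x)$ and $\omega_+(x)$ be the least and greatest $\omega$ with $v_\omega\ne0$. The values of these functions on $X$ are the weights at the $\lambda$-fixed points. We call them \emph{walls}, and write $\wmin$ for the least of them. For $\chi\in\QQ$ put
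\[
X_\chi=\{\omega_-\le\chi\},\qquad K_\chi=\{\omega_+\le\chi\},\qquad Z_\chi=\{\omega_-=\omega_+=\chi\},
\]
and define $X_{<\chi}$ and $K_{<\chi}$ by strict inequalities. Thus $X_\chi$ is open in $X$ and $\hU$-invariant, while $K_\chi\subseteq X_\chi$ is a linear section of $X$. Let $L_\chi$ be the linearisation twisted by $\chi$, so that each weight $\omega$ becomes $\omega-\chi$. The Hilbert--Mumford loci for $L_\chi$ are
\[
X^{ss}_\chi=\bigcap_{u\in U}uX^{ss,\CC^*}(L_\chi)=X_\chi\setminus UK_{<\chi},\qquad
X^{s}_\chi=\bigcap_{u\in U}uX^{s,\CC^*}(L_\chi)=X_{<\chi}\setminus UK_{\chi}.
\]
They coincide if $\chi$ is not a wall, and for adapted $\chi$ they equal the set $X^{s,\hU}_{\min+}$ of \cite{BDHK}. The algebra of invariants is $A_\chi=\bigoplus_m H^0(X,L_\chi^{\otimes m})^{\hU}$, summed over the $m\ge0$ for which $m\chi$ is an integer. Finally $U_x$ is the stabiliser of $x$ in $U$, and $d=\min_{x\in X}\dim U_x$.

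\begin{defn}\label{def:sep}
We call $\chi$ \emph{separating} if every $x\in K_\chi$ satisfies
\[
Ux\cap K_\chi=\{x\}\qquad\text{and}\qquad\dim U_x=d.
\]
When $d=0$ this just says that $uK_\chi\cap K_\chi=\emptyset$ for all $u\neq1$. The condition passes to smaller characters, depends only on $K_\chi$, and fails when $K_\chi=X$. So there is a wall $\tau$ such that $\chi$ is separating if and only if $\chi<\tau$.
\end{defn}

\begin{defn}
Let $G$ be $U$ or $\hU$. Its action on an invariant subset $\Omega\subseteq X$ is \emph{proper modulo stabilisers} if, whenever $x_n\in\Omega$ and $g_n\in G$ are such that $x_n$ and $g_nx_n$ both converge in $\Omega$, there are $s_n\in U_{x_n}$ such that $g_ns_n$ has a convergent subsequence.
\end{defn}

Convergence always refers to the classical topology. If the groups $U_x$ are trivial, this is the usual notion of a proper action.

\begin{theorem}\label{mainthm}
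Let $\hU$ act linearly on $X$ as above, and let $\chi>\wmin$ be rational.

\noindent{\rm(i)} If $\chi<\tau$, then $X^{ss}_\chi$ and $X^s_\chi$ are open, and there is a surjective categorical quotient $\phi:X^{ss}_\chi\to Q_\chi$ by $\hU$, where $Q_\chi$ is a proper algebraic space. Two points have the same image if and only if their orbit closures meet in $X^{ss}_\chi$, and $\phi$ restricts to a geometric quotient of $X^s_\chi$. Moreover $L_\chi$ descends to a $\QQ$-line bundle on $Q_\chi$.

\noindent{\rm(ii)} Suppose that $\chi$ is not a wall and that $X^{ss}_\chi$ is dense. Then $\hU$ acts on $X^{ss}_\chi$ properly modulo stabilisers if and only if $\chi<\tau$. When $d=0$ the words `modulo stabilisers' may be omitted.

\noindent{\rm(iii)} Let
\[
\sigma=\sup\big(\{\wmin\}\cup\{\psi\in(\wmin,\tau)\cap\QQ:\ L_\psi\text{ is nef on }Q_\psi\}\big).
\]
If $\tau>\wmin$ then $\sigma>\wmin$. For $\chi<\tau$ the following are equivalent:
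\begin{itemize}
\item[(a)] $\chi<\sigma$;
\item[(b)] $L_\chi$ is ample on $Q_\chi$;
\item[(c)] $A_\chi$ is finitely generated, $X^{ss}_\chi$ is the locus where some invariant of positive degree is nonzero, and the induced morphism $Q_\chi\to\Proj A_\chi$ is an isomorphism.
\end{itemize}
\end{theorem}

\begin{rem}\label{rem:adapted}
For adapted $\chi$ the set $K_\chi$ is $Z_{\min}:=Z_{\wmin}$. If $z\in Z_{\min}$ then $\lim_{t\to0}\lambda(t)uz=z$, so $Uz\cap Z_{\min}=\{z\}$. Hence $\tau>\wmin$ if and only if $\dim U_z=d$ on $Z_{\min}$, which is Modin's hypothesis. The hypothesis of \cite{BDHK} implies that each nonzero element of $\Lie U$ is injective on $V_{\wmin}$, so it gives $d=0$ and $\tau>\wmin$. The assertion $\sigma>\wmin$ corresponds to the known well adapted case.
\end{rem}

The conclusions of \cite[Theorem 0.2]{BDHK}, in the form in which they are stated there, can now be characterised.

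\begin{corollary}\label{cor:converse}
{\rm(i)} The set $X^{s,\hU}_{\min+}$ is open and has a geometric quotient by $\hU$ if and only if $\dim U_z=d$ for all $z\in Z_{\min}$. The quotient is then projective.

\noindent{\rm(ii)} Let $\chi$ be any rational character which is not a wall, with $X^{ss}_\chi\neq\emptyset$. Consider the statement that $A_\chi$ is finitely generated and that $X^{ss}_\chi$ is both the stable and the semistable locus in the sense of \cite{BDHK}, with geometric quotient $\Proj A_\chi$. It holds if and only if $d=0$ and $\chi<\sigma$.
\end{corollary}

The `if' part of (i), with projectivity, is \cite[Theorem B]{Mo}. As in \cite{BDHK}, there are also consequences for $U$ itself and for larger groups.

\begin{corollary}
{\rm(i)} If $\wmin<\chi<\tau$ and $\chi$ is not a wall, then $X_\chi$ has a geometric quotient by $U$, which is open in a proper algebraic space with complement $Q_\chi$.

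\noindent{\rm(ii)} Suppose that the linear action extends to $H=U\rtimes R$, with $R$ reductive and $\lambda$ central in $R$. After twisting by any rational character of $H$ whose restriction $\chi$ to $\lambda$ lies in $(\wmin,\sigma)$, the $H$-invariants are finitely generated and define the classical GIT quotient $Q_\chi/\!/R$.
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{mainthm}(i) to $X\times\PP^1$ and $L\boxtimes\OO(N)$, where $\hU$ acts on $\PP^1$ through $\CC^*$ with weights $0$ and $N>\chi-\wmin$ at the fixed points. The set $K_\chi$ becomes $K_\chi\times\{0\}$, so $\chi$ is still separating, and the stable locus is $(X_\chi\times\CC^*)\cup(X^s_\chi\times\{0\})$. For (ii), take $R$-invariants in $A_\chi$.
\end{proof}

\begin{rem}
One might hope that $Q_\chi$ is always projective, that a geometric quotient can exist only for $\chi<\tau$, or that well adapted invariants are finitely generated for every action. All three statements are false, already for $U=\CC^+$ (see \S\ref{sec:ex}). We do not decide whether $A_\chi$ is finitely generated for a given $\chi\ge\sigma$, and we prove no converse for the larger groups $H$.
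\end{rem}

In \S1 we collect the results which we quote and introduce some functions which are homogeneous for $\lambda$. The quotients are constructed in \S2, the converse statements about orbits are proved in \S3, and invariants are treated in \S4. The counterexamples are in \S5, and in \S6 we compute $\tau$ for hypersurfaces in weighted projective spaces and for jets.

\section{Quotients and homogeneous functions}

Algebraic spaces are of finite type over $\CC$. A separated morphism is proper if and only if it is proper for the classical topology; see \cite[XII, 3.2]{SGA1}, which extends to algebraic spaces by Chow's lemma.

A \emph{good quotient} of an algebraic space $W$ by $\CC^*$ is an invariant affine morphism $\pi:W\to Q$ with $\OO_Q=(\pi_*\OO_W)^{\CC^*}$. It is a surjective categorical quotient, it identifies two points exactly when their orbit closures meet, and it restricts to a good quotient of any invariant closed subspace onto a closed subspace. A linearised line bundle descends to $Q$ if the stabilisers of points in closed orbits act trivially on its fibres. For these facts see \cite[Theorems 4.16, 6.6 and 10.3]{Al}.

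Alper, Halpern-Leistner and Heinloth \cite[Theorem A]{AHLH} show that a stack of finite type over $\CC$ with affine diagonal has a separated good moduli space if and only if it is $\Theta$-reductive and S-complete. For $[W/\CC^*]$ this reads as follows; compare \cite[\S\S2--3]{Zh}, where Zhang uses the same tests to prove a Hilbert--Mumford theorem for reductive groups.

\begin{theorem}\label{thm:AHLH}
Let $\CC^*$ act through $\lambda$ on a separated algebraic space $W$. Then $W$ has a separated good quotient if and only if the following hold for every discrete valuation ring $R\supset\CC$, with fraction field $F$ and uniformiser $\varpi$, every $y\in W(R)$ and every integer $k\ne0$.
\begin{itemize}
\item[$(\Theta)$] If $t\mapsto\lambda(t^k)y$ extends to $\Aff^1_F\to W$, then it extends to $\Aff^1_R\to W$.
\item[(S)] If $k>0$ and $\lambda(\varpi^k)y\in W(R)$, then $\lambda(s^k)y$ extends from the open set $s\neq0$ to a morphism $\Spec R[s,t]/(st-\varpi)\to W$.
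\end{itemize}
\end{theorem}

We use two facts about positivity. The first is the Nakai--Moishezon criterion \cite[Theorem 3.11]{Ko}: a line bundle $N$ on a proper algebraic space is ample if $N^{\dim W}\cdot W>0$ for all integral closed subspaces $W$. The second concerns Seshadri constants \cite[1.4.13, 5.1.5, 5.1.9]{La}. Let $w$ be a smooth point of a projective variety $W$, and consider the condition that for some $\eta>0$
\begin{equation}\label{eq:seshadri}
N\cdot D\ge\eta\operatorname{mult}_wD\quad\text{for all integral curves $D\subseteq W$ through $w$.}
\end{equation}
This holds if $N$ is ample. If it holds and $N$ is nef, then $N^{\dim W}>0$.

Now return to $X$, and fix a Hermitian norm on $V$ for which the $V_\omega$ are orthogonal.

\begin{lemma}\label{lem:rho}
There is a proper continuous function $\rho=\rho_\chi:X_\chi\to[0,\infty)$ with zero set $K_\chi$ such that $\rho(\lambda(t)x)=|t|\rho(x)$. In particular, if $x_n$ converges in $X_\chi$ and $t_n\to0$, then a subsequence of $\lambda(t_n)x_n$ converges to a point of $K_\chi$.
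\end{lemma}

\begin{proof}
Put $\theta([v])=\|v_{>\chi}\|/\|v_{\le\chi}\|$ on $X_\chi$. If $x\notin K_\chi$, then $\theta(\lambda(t)x)$ depends only on $|t|$ and increases strictly from $0$ to $\infty$. Let $\rho(x)$ be the number $r>0$ with $\theta(\lambda(r)^{-1}x)=1$, and put $\rho=0$ on $K_\chi$. For $r>0$ the set $\{\rho\le r\}=\lambda(r)\{\theta\le1\}$ is compact and the set $\{\rho<r\}=\lambda(r)\{\theta<1\}$ is open.
\end{proof}

Write $\delta_t(u)=\lambda(t)u\lambda(t)^{-1}$, and fix a Hermitian norm on $\Lie U$ with orthogonal weight spaces. We measure elements of $U$ in two ways. If $\log u=\sum_a\xi_a$ with $\xi_a$ of weight $a\geq1$, put $\ell(u)=\max_a\|\xi_a\|^{1/a}$. This is proper and continuous, and $\ell(\delta_tu)=|t|\ell(u)$. Secondly, let $|u|$ be the distance from $1$ to $u$ in the right-invariant Riemannian metric. This too is proper and continuous, and
\begin{equation}\label{eq:length}
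|uu'|\le|u|+|u'|,\qquad |\delta_ru|\le r|u|\quad(0<r\le1).
\end{equation}
The second inequality holds because $\delta_r$ is an automorphism whose differential at $1$ has norm at most $r$. Recall also that every stabiliser $U_x$ equals $\exp(\Lie U_x)$.

\section{Actions with separating characters}

In this section $\tau>\wmin$. Put $X^+=X_{<\tau}$ and $K=K_{<\tau}$; these are $X_\psi$ and $K_\psi$ for the separating character $\psi=\tau-\frac12$.

\subsection{The quotient by $U$}
Passing to the quotient sheaf when the stabilisers form a flat group scheme is the method of \cite{Mo}. The new point is that this quotient is separated on a union of strata.

\begin{prop}\label{prop:Y}
We have $\dim U_x=d$ on $X^+$, and $U$ acts on $X^+$ properly modulo stabilisers. The quotient sheaf $Y=X^+/U$ is a separated algebraic space, and $q:X^+\to Y$ is a smooth geometric quotient, which is a principal $U$-bundle if $d=0$. The action of $\lambda$ and the linearised bundle $L$ descend to $Y$.
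\end{prop}

\begin{proof}
For $x\in X^+$ the point $\lim_{t\to0}\lambda(t)x$ lies in $K$, so $\dim U_x=d$ by semicontinuity. Thus $\Lie U\otimes\OO_{X^+}\to T_{\PP(V)}|_{X^+}$ has constant rank. As $X^+$ is reduced, the spaces $\Lie U_x$ form a vector subbundle.

Suppose that $x_n$ and $u_nx_n$ converge in $X^+$. Replace $u_n$ by an element of the closed set $u_nU_{x_n}$ on which $\ell$ is least. We claim that $\ell(u_n)$ is bounded. If not, pass to a subsequence on which $t_n=1/\ell(u_n)\to0$, and put $x_n'=\lambda(t_n)x_n$ and $u_n'=\delta_{t_n}u_n$. Then
\begin{equation}\label{eq:min}
\ell(u_n')=1\le\ell(u_n's)\quad\text{for all }s\in U_{x_n'}.
\end{equation}
Since $u_n'x_n'=\lambda(t_n)u_nx_n$, Lemma \ref{lem:rho} lets us assume that $x_n'\to x'$ and $u_n'\to u'$ with both $x'$ and $u'x'$ in $K$. By Definition \ref{def:sep}, $u'\in U_{x'}$. As the $\Lie U_x$ form a vector bundle, there are $s_n\in U_{x_n'}$ converging to $(u')^{-1}$. Then $\ell(u_n's_n)\to0$, contradicting \eqref{eq:min}. So the action is proper modulo stabilisers.

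The operators $u$ and $\log u$ on $V$ are polynomials in one another, so over any $\CC$-algebra they preserve the same line subbundles. Hence $\exp$ identifies our vector bundle with the stabiliser group scheme, which is therefore smooth over $X^+$. A stack whose inertia is flat and finitely presented is a gerbe over an algebraic space \cite[Tag 06QJ]{St}. Applied to $[X^+/U]$, this shows that $Y$ is an algebraic space and that $q$ is smooth and surjective, with the orbits as fibres. The monomorphism $X^+\times_YX^+\to X^+\times X^+$ is of finite type, as $U\times X^+$ surjects onto its source, and it is proper by the previous paragraph. It is thus a closed immersion, and $Y$ is separated. Finally $\lambda$ normalises $U$, and the unipotent groups $U_x$ act trivially on the fibres of $L$, so both $\lambda$ and $L$ descend.
\end{proof}

The restriction of $q$ to $K$ is proper and injective. For $y=q(x)$ put $\alpha(y)=\omega_-(x)$. Put $\beta(y)=\omega_+(x)$ if $y=q(x)$ with $x\in K$, and $\beta(y)=\tau$ if $y\notin q(K)$. For $\wmin\le\chi<\tau$ let
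\[
Y_\chi=\{\alpha\le\chi\le\beta\}=q(X_\chi)\setminus q(K_{<\chi}),\qquad
Y^s_\chi=\{\alpha<\chi<\beta\}=q(X_{<\chi})\setminus q(K_\chi).
\]
These sets are open in $Y$, and their preimages are $X^{ss}_\chi$ and $X^s_\chi$.

\begin{lemma}\label{lem:limits}
{\rm(1)} Let $y\in Y_\chi$. Then $\lambda(t)y$ has a limit in $Y_\chi$ as $t\to0$ if and only if $\alpha(y)=\chi$, and as $t\to\infty$ if and only if $\beta(y)=\chi$. These limits lie in $q(Z_\chi)$.

\noindent{\rm(2)} The reduced scheme $P_\chi=K_\chi\setminus K_{<\chi}$ is mapped by $q$ isomorphically onto a closed subspace of $Y_\chi$, whose points are those with $\beta=\chi$.
\end{lemma}

\begin{proof}
(1) As $t\to0$, the point $\lambda(t)y$ converges in $Y$ to a point of $q(Z_{\alpha(y)})$. If $y\in q(K)$, then as $t\to\infty$ it converges to a point of $q(Z_{\beta(y)})$. Limits in $Y$ are unique, and $\alpha=\beta=\omega$ on $q(Z_\omega)$. So it remains to show that $y\in q(K)$ if $\lambda(t_n)y$ converges for a sequence $t_n\to\infty$. As $q$ is smooth and surjective, this sequence lifts to a convergent sequence $x_n$ in $X^+$. The points $\lambda(t_n)^{-1}x_n$ lie in the closed set $q^{-1}(y)$, which therefore meets $K$ by Lemma \ref{lem:rho}.

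(2) Since $P_\chi=K_\chi\cap q^{-1}(Y_\chi)$, the map $P_\chi\to Y_\chi$ is proper and injective. At $z\in Z_\chi$ the weights of $\lambda$ on $T_zP_\chi\subseteq T_z\PP(V_{\le\chi})$ are at most $0$, whereas those on the tangent space to the fibre $Uz$ are positive. So the map is unramified at $z$. Its unramified locus is open and $\lambda$-invariant, and every point of $P_\chi$ flows to $Z_\chi$ as $t\to\infty$. Hence it is unramified everywhere, and is a closed immersion.
\end{proof}

\subsection{The quotient by $\hU$}

\begin{prop}\label{prop:Q}
For $\wmin\le\chi<\tau$ there is a good quotient $\pi:Y_\chi\to Q_\chi$ by $\CC^*$, and $Q_\chi$ is proper.
\end{prop}

\begin{proof}
We check the conditions of Theorem \ref{thm:AHLH} for $y\in Y_\chi(R)$. The required extensions are unique since $Y$ is separated, so by descent we may replace $R$ by an \'etale local extension. As $q$ is smooth, we may therefore assume that $y=q(x)$ with $x\in X^{ss}_\chi(R)$. Write $x=[v]$ with $v\in V\otimes R$ nonzero modulo $\varpi$, and let $x_0$ be the special point of $x$.

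Consider $(\Theta)$. Lemma \ref{lem:limits}(1) applies to $F$-points as well, as one sees by spreading out over a finitely generated subalgebra of $F$. If $k>0$, it shows that $v_\omega=0$ for $\omega<\chi$, and then $v_\chi$ is nonzero modulo $\varpi$ because $x_0\in X_\chi$. If $k<0$, it shows that $y$ factors through the closed subspace $q(P_\chi)$, so we can choose $x\in P_\chi(R)$. Then $v_\omega=0$ for $\omega>\chi$, and again $v_\chi$ is nonzero modulo $\varpi$. In both cases $[\sum_\omega t^{k(\omega-\chi)}v_\omega]$ defines a morphism $\Aff^1_R\to X$ which extends $\lambda(t^k)x$ and sends $t=0$ into $Z_\chi\subseteq X^{ss}_\chi$. Its composite with $q$ is the required extension.

Consider (S), and let $x'\in X(R)$ extend $\lambda(\varpi^k)x$. Among the vectors $\varpi^{k\omega}v_\omega$, those with $\omega>\omega_-(x_0)$ have greater valuation than the one with $\omega=\omega_-(x_0)$. Hence
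\[
\omega_+(x_0')\le\omega_-(x_0)\le\chi .
\]
In particular $x'\in X^+(R)$. By separatedness $q(x')$ is the given point $\lambda(\varpi^k)y\in Y_\chi(R)$. So $x_0'\in X^{ss}_\chi$, and both inequalities are equalities. It follows that $v_\chi$ is nonzero modulo $\varpi$, and that $v_\omega'=\varpi^{k(\omega-\chi)}v_\omega$ lies in $V\otimes R$ for every $\omega$. Now
\[
\Big[\sum_{\omega\ge\chi}s^{k(\omega-\chi)}v_\omega+\sum_{\omega<\chi}t^{k(\chi-\omega)}v_\omega'\Big]
\]
defines a morphism $\Spec R[s,t]/(st-\varpi)\to X$. It equals $\lambda(s^k)x$ where $s\ne0$ and $\lambda(t^{-k})x'$ where $t\neq0$, and it sends the remaining point into $Z_\chi$. Thus it maps into $X^{ss}_\chi$, and (S) follows. Hence the good quotient exists and is separated.

Let $\phi=\pi\circ q$. The set
\[
\Gamma=\{x\in X_\chi:\ \rho_\chi(x)=1\le\rho_\chi(ux)\text{ for all }u\in U\}
\]
is compact and is contained in $X^{ss}_\chi$. Let $x\in X^{ss}_\chi$. As $Ux$ is closed in $X_\chi$, the proper function $\rho_\chi$ attains its minimum on $Ux$. If this minimum is positive, then $\hU x$ meets $\Gamma$. If it is zero, then $\beta(q(x))=\chi$, and $\phi(x)\in\phi(Z_\chi)$ by Lemma \ref{lem:limits}. So $Q_\chi(\CC)=\phi(\Gamma\cup Z_\chi)$ is compact.
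\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}{\rm(i)}]
Openness has been shown, and $\phi$ is a composite of surjective categorical quotients. Since $q$ is open, taking preimages under $q$ commutes with taking closures, which gives the description of the fibres. By Lemma \ref{lem:limits}, the variety $Z_\chi$ embeds as a closed subspace of $Q_\chi$, and
\begin{equation}\label{eq:stable}
Y^s_\chi=\pi^{-1}(Q_\chi\setminus Z_\chi).
\end{equation}
By the same lemma the closed orbits in $Y_\chi$ are the points of $q(Z_\chi)$ and the orbits in $Y^s_\chi$. So $\phi$ is a geometric quotient on $X^s_\chi$. The weight of $L_\chi$ on $Z_\chi$ is zero, and the stabilisers on $Y_\chi^s$ are finite of bounded order. Thus a power of $L_\chi$ descends.
\end{proof}

\section{Properness and the separating condition}

The converse rests on a rescaling argument of the kind used in Zalcman's lemma on normal families \cite{Za}. The centre of rescaling is chosen by a penalised minimisation, as in Ekeland's variational principle \cite{Ek}. Nothing is assumed here about $\tau$.

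\begin{lemma}\label{lem:rescale}
Suppose that $\chi$ is not a wall and that $x_n\in X^{ss}_\chi$ converge to a point of $K_\chi$. Then there are $a_n\to1$ in $U$ and positive numbers $r_n\to0$ such that a subsequence of $y_n=\lambda(r_n)^{-1}a_nx_n$ converges to a point of $X^{ss}_\chi$.
\end{lemma}

\begin{proof}
A point of $X_\chi$ lies in $X^{ss}_\chi$ exactly when $\rho=\rho_\chi$ is positive on its $U$-orbit. Put $\epsilon_n=\rho(x_n)^{1/2}$, so that $0<\epsilon_n\to0$. Let $a_n$ minimise the proper function
\[
u\mapsto\rho(ux_n)+\epsilon_n|u|
\]
on $U$, and put $r_n=\rho(a_nx_n)>0$. Comparison with $u=1$ gives $r_n+\epsilon_n|a_n|\le\epsilon_n^2$, so $r_n\to0$ and $a_n\to1$. As $\rho(y_n)=1$, a subsequence of $y_n$ converges to some $y\in X_\chi$. For $w\in U$ and large $n$, minimality and \eqref{eq:length} give
\[
\rho(wy_n)=r_n^{-1}\rho\big(\delta_{r_n}(w)a_nx_n\big)\ge r_n^{-1}\big(r_n-\epsilon_n|\delta_{r_n}w|\big)\ge1-\epsilon_n|w|.
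\]
Thus $\rho(wy)\ge1$ for every $w\in U$, and $y\in X^{ss}_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}{\rm(ii)}]
First let $\chi<\tau$, and suppose that $x_n\to x$ and $u_n\lambda(t_n)x_n\to x'$ in $X^{ss}_\chi$. If a subsequence of $t_n$ tended to $0$, then Lemma \ref{lem:rho} and the separatedness of $Y$ would give $q(x')\in q(K_\chi)$, which is false. Exchanging the two sequences shows that no subsequence tends to $\infty$. So we may assume that $t_n$ converges in $\CC^*$, and Proposition \ref{prop:Y} applied to the points $\lambda(t_n)x_n$ shows that the action is proper modulo stabilisers. If $d=0$ the groups $U_x$ are trivial on $X^{ss}_\chi$, so the action is proper.

Conversely, suppose that the action is proper modulo stabilisers, and let $x\in K_\chi$. The set $X^{ss}_\chi$ is constructible and dense, so there are $x_n\in X^{ss}_\chi$ with $x_n\to x$ and $\dim U_{x_n}=d$. We may assume that $\Lie U_{x_n}$ converges in the Grassmannian to a $d$-dimensional subspace $\mathfrak s\subseteq\Lie U_x$.

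Let $u\in U$ satisfy $ux\in K_\chi$. Apply Lemma \ref{lem:rescale} to $x_n$ and to $ux_n$. Along a subsequence, both
\[
y_n=\lambda(r_n)^{-1}a_nx_n\qquad\text{and}\qquad y_n'=\lambda(r_n')^{-1}a_n'ux_n
\]
converge in $X^{ss}_\chi$, where $a_n,a_n'\to1$ and $r_n,r_n'\to0$. The element $g_n=\lambda(r_n')^{-1}a_n'ua_n^{-1}\lambda(r_n)$ takes $y_n$ to $y_n'$. The elements of $g_nU_{y_n}$ are those of the form
\[
\delta_{1/r_n'}(a_n'us_na_n^{-1})\,\lambda(r_n/r_n'),\qquad s_n\in U_{x_n}.
\]
By hypothesis the $s_n$ can be chosen so that these converge along a subsequence. As $r_n'\to0$, it follows that $a_n'us_na_n^{-1}\to1$. Hence $s_n\to u^{-1}$, and so $\log u\in\mathfrak s$. We have proved the first inclusion in
\[
\{u\in U:ux\in K_\chi\}\subseteq\exp\mathfrak s\subseteq U_x\subseteq\{u\in U:ux\in K_\chi\}.
\]
These sets are therefore equal, which says that $\chi$ is separating.
\end{proof}

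For adapted characters there is a stronger obstruction.

\begin{prop}\label{prop:adapted}
If $\tau=\wmin$ and $X^{s,\hU}_{\min+}$ is open, then it has no geometric quotient by $\hU$.
\end{prop}

\begin{proof}
Let $e=\dim U-d$, and let $p:X_{\wmin}\to Z_{\min}$ be the $\hU$-invariant affine morphism $x\mapsto\lim_{t\to0}\lambda(t)x$. Orbits of $U$ are closed in the fibres of $p$, because $U$ is unipotent. A point $x\in X_{\wmin}$ lies in $X^{s,\hU}_{\min+}$ if and only if $p(x)\notin Ux$. In that case $Ux$ is not $\lambda$-invariant, so $\dim\hU x=\dim Ux+1$.

By Remark \ref{rem:adapted} there is $z\in Z_{\min}$ with $\dim Uz<e$. The fibre $E=p^{-1}(z)$ has dimension at least $e$, by semicontinuity of fibre dimension, so we can pick $x\in E\setminus Uz$. We claim that some $y\in E\setminus Uz$ has $\dim\hU y\le e$. If $\dim Ux<e$, take $y=x$. Otherwise, note that $\lambda$ gives $\OO(E)$ a nonnegative grading with finite-dimensional pieces. The top-degree parts of the functions vanishing on $Ux$ span a homogeneous ideal, which defines a subset $E'\subseteq E$ of the same dimension $e$ as $Ux$. This ideal is preserved by $\Lie U$, which is spanned by homogeneous derivations. So $E'$ is $\hU$-invariant, and any $y\in E'\setminus Uz$ will do.

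The open set $X^{s,\hU}_{\min+}$ contains $y$, so it is dense and its general orbit has dimension $e+1$. Every fibre of an invariant morphism on it therefore has dimension at least $e+1$, and $\hU y$ cannot be a fibre.
\end{proof}

\section{Wall-crossing and finite generation}

Assume again that $\tau>\wmin$. All characters in this section are rational and lie in $[\wmin,\tau)$, except in the final proof of Corollary \ref{cor:converse}.

\subsection{Ampleness}
Let $M$ be the trivial line bundle, linearised so that the invariant sections of $M^{\otimes k}$ are the functions with $f(\lambda(t)y)=t^kf(y)$. In additive notation $L_\chi=L+\chi M$. Between consecutive walls $Q_\chi$ is constant, and both $L$ and $M$ descend to it as $\QQ$-line bundles.

The local description of wall-crossing is the usual one \cite[\S1]{Th}. For a wall $b$, write $b^+$ and $b^-$ for characters just above and just below $b$, the latter only if $b>\wmin$. The inclusions $Y_{b^\pm}\subseteq Y_b$ induce morphisms $\nu_\pm:Q_{b^\pm}\to Q_b$, under which $L_b$ pulls back to $L+bM$. Write $\pi_*\OO_{Y_b}=\bigoplus_k\cA_k$ for the weight decomposition. The zero set of $\bigoplus_{k>0}\cA_k$ consists of the points with a limit in $Y_b$ as $t\to\infty$, so by Lemma \ref{lem:limits} its complement is $Y_{b^+}$. Hence
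\begin{equation}\label{eq:proj}
Q_{b^+}=\Proj_{Q_b}\bigoplus_{k\ge0}\cA_k,\qquad\text{and $M$ is relatively ample for $\nu_+$.}
\end{equation}
Also $Q_{\wmin}=Z_{\min}$ by \eqref{eq:stable}, and on it $L_{\wmin}$ is the ample bundle $L|_{Z_{\min}}$.

To compare positivity on different quotients we follow a curve across the walls. Let $C$ be a smooth connected projective curve and $\gamma:C^\circ\to Y$ a morphism on a dense open subset, so small that $\alpha$ and $\beta$ are constant on its image. For $\psi<\tau$ in $[\alpha,\beta]$ the induced map to the proper space $Q_\psi$ extends to $\gamma_\psi:C\to Q_\psi$. Put $h(\psi)=\deg\gamma_\psi^*L_\psi$. Every integral curve in $Q_\psi$ is the image of some such $\gamma_\psi$.

\begin{lemma}\label{lem:concave}
The function $h$ is concave. Moreover $h(\alpha)\ge0$, and $h(\beta)\ge0$ if $\beta<\tau$.
\end{lemma}

\begin{proof}
At either endpoint $\psi$ the curve maps into $Z_\psi\subseteq Q_\psi$, where $L_\psi$ is ample. This gives the two inequalities. Between consecutive walls, endpoints included, $h$ is affine with slope the degree of the pullback of $M$. So we must show that $\deg\gamma_{b^+}^*M\le\deg\gamma_{b^-}^*M$ at a wall $b$ with $\alpha<b<\beta$.

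For sufficiently divisible $k>0$, restriction of functions gives maps $\nu_\pm^*\cA_k\to M^{\otimes k}$, and hence maps
\[
e_\pm:\gamma_b^*\cA_k\to\gamma_{b^\pm}^*M^{\otimes k}.
\]
By \eqref{eq:proj}, $e_+$ is surjective. Over $C^\circ$ both targets are trivialised by $\gamma$, and both maps are evaluation along $\gamma$. As the target of $e_-$ is torsion free, $e_-$ vanishes on $\ker e_+$. It therefore induces a map $\gamma_{b^+}^*M^{\otimes k}\to\gamma_{b^-}^*M^{\otimes k}$ which is an isomorphism over $C^\circ$, and the inequality follows.
\end{proof}

\begin{prop}\label{prop:ample}
The $\QQ$-line bundle $L_\chi$ is ample on $Q_\chi$ if and only if $\chi<\sigma$. In particular $\sigma>\wmin$.
\end{prop}

\begin{proof}
If $L_\chi$ is ample on $Q_\chi$, then $L_{\chi+\epsilon}$ is ample on $Q_{\chi+\epsilon}$ for small $\epsilon>0$. At a wall this follows from \eqref{eq:proj}, and elsewhere from the openness of ampleness. So $\chi<\sigma$. This applies to $\chi=\wmin$.

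For the converse, suppose that $L_{\chi'}$ is nef on $Q_{\chi'}$. We must prove ampleness for all $\chi<\chi'$. First, $L_\psi$ is nef on $Q_\psi$ for every $\psi\le\chi'$. Indeed, for a curve in $Q_\psi$ the concave function $h$ is nonnegative at $\alpha$ and at $\min(\beta,\chi')$, and $\psi$ lies between these.

We now proceed upwards through the walls, starting at $\wmin$. Let $a<\chi'$ be a wall with $L_a$ ample on $Q_a$, let $b$ be the next wall, and put $c=\min(b,\chi')$. On $Q_{a^+}$ the class $L_{a+\epsilon}$ is ample for small $\epsilon>0$ and the class $L_c$ is nef. Hence $L_\chi$ is ample for $a<\chi<c$.

It remains to show that $L_b$ is ample on $Q_b$ if $b<\chi'$. Let $W\subseteq Q_b$ be an integral closed subspace of positive dimension. If $W\subseteq Z_b$, then $L_b^{\dim W}\cdot W>0$ because $L$ is ample on $Z_b$. Otherwise, since $\nu_-$ is an isomorphism over $Q_b\setminus Z_b$ by \eqref{eq:stable}, $W$ has a strict transform $W'$ in the projective variety $Q_{b^-}=Q_{a^+}$. Choose a smooth point $w\in W'$ not lying over $Z_b$, and fix a rational $\epsilon$ with $0<\epsilon<\min(1,\chi'-b)$. For an integral curve $D\subseteq W'$ through $w$ we have $\alpha<b<\beta$, so
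\[
h(b)\ge\tfrac12h(b-\epsilon)+\tfrac12h(b+\epsilon)\ge\tfrac12h(b-\epsilon).
\]
That is, $L_b\cdot D\ge\frac12L_{b-\epsilon}\cdot D$. As $L_{b-\epsilon}$ is ample on $W'$, the nef class $L_b$ satisfies \eqref{eq:seshadri} at $w$. Thus $L_b^{\dim W}\cdot W=L_b^{\dim W}\cdot W'>0$, and the Nakai--Moishezon criterion completes the induction.
\end{proof}

\subsection{Invariants}
Sections on $Q_\chi$ give invariants on $X^{ss}_\chi$, and we need to extend these to $X$. Regard $f\in H^0(X^{ss}_\chi,L_\chi^{\otimes m})^{\hU}$ as a homogeneous function of degree $m$ on the cone over $X^{ss}_\chi$, with $f(\lambda(t)uv)=t^{m\chi}f(v)$. Put $|f|([v])=|f(v)|/\|v\|^m$.

\begin{lemma}\label{lem:vanish}
Let $\chi>\wmin$ and $m>0$. If $x_n\in X^{ss}_\chi$ converge to $x\in X\setminus X^{ss}_\chi$, then $|f|(x_n)\to0$.
\end{lemma}

\begin{proof}
It is enough to prove this along a subsequence. For a unit vector $v$, a real $r>0$ and a weight $\omega$ with $v_\omega\neq0$, we have
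\begin{equation}\label{eq:decay}
|f|(\lambda(r)[v])\le\big(r^{\omega-\chi}\|v_\omega\|\big)^{-m}\,|f|([v]).
\end{equation}

Suppose first that $x\in UK_{<\chi}$. Translation by a bounded set of elements of $U$ changes $|f|$ by bounded factors, so we may assume that $x\in K_{<\chi}$. Choose $\psi<\chi$ with no wall in $[\psi,\chi)$. Then $K_\psi=K_{<\chi}$ and $X^{ss}_\psi=X^{ss}_\chi\cap X_{<\chi}$, which contains $x_n$ for large $n$. Lemma \ref{lem:rescale} gives $a_nx_n=\lambda(r_n)y_n$ with $a_n\to1$, $r_n\to0$ and $y_n\to y\in X^{ss}_\psi$. Now apply \eqref{eq:decay} to $y_n$ with $\omega=\omega_-(y)<\chi$.

Otherwise $x\notin X_\chi$, so $r_n=\rho_\chi(x_n)\to\infty$. We may assume that $y_n=\lambda(r_n)^{-1}x_n$ converges to some $y\in X_\chi$ with $\rho_\chi(y)=1$. The numbers $|f|(y_n)$ are bounded, by continuity if $y\in X^{ss}_\chi$ and by the first case if not. Apply \eqref{eq:decay} with $\omega=\omega_+(y)>\chi$.
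\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}{\rm(iii)}]
By Proposition \ref{prop:ample} it remains to compare (b) and (c). If (c) holds, then a power of $L_\chi$ is the pullback of an ample bundle on $\Proj A_\chi$, which gives (b).

Assume (b). Invariants of positive degree vanish outside $X^{ss}_\chi$, so (c) is trivial if this set is empty. Otherwise $A_\chi$ is a subalgebra of the graded domain
\[
B=\bigoplus_mH^0(X^{ss}_\chi,L_\chi^{\otimes m})^{\hU}.
\]
Some Veronese subalgebra $B^{(r)}$ is the section ring of an ample line bundle on $Q_\chi$, and so is finitely generated. Each nonzero module $\bigoplus_jB_{i+rj}$ embeds in $B^{(r)}$, by multiplication by the $(r-1)$th power of one of its nonzero elements. Hence $B$ is finitely generated, and $\Proj B=Q_\chi$.

Let $\mu:\tilde X\to X$ be the normalisation. Let $\OO'\subseteq\mu_*\OO_{\tilde X}$ be the coherent sheaf of algebras whose sections are those lying in $\OO_X$ over $X^{ss}_\chi$. Let $\mathcal J\subseteq\OO'$ be the ideal of sections which vanish at all points over $X\setminus X^{ss}_\chi$. By Lemma \ref{lem:vanish} and normality, an element of $B_m$ with $m>0$ extends to $\tilde X$, and it is a section of $\mathcal J\otimes L^{\otimes m}$. The annihilator of $\OO'/\OO_X$ is an ideal of $\OO'$ which is contained in $\OO_X$ and is the unit ideal over $X^{ss}_\chi$. By the Nullstellensatz it contains some power $\mathcal J^k$. So every product of at least $k$ homogeneous elements of $B$ of positive degree lies in $A_\chi$. Thus $A_\chi$ and $B$ agree in all large degrees, and (c) follows.
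\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:converse}]
Part (i) follows from Remark \ref{rem:adapted}, Theorem \ref{mainthm}(i) and Proposition \ref{prop:adapted}. Projectivity comes from \eqref{eq:proj} with $b=\wmin$.

For (ii), recall the definitions in \cite[\S1]{BDHK}. When $A_\chi$ is finitely generated, the semistable locus is the union of the affine sets $X_f=\{f\ne0\}$ for invariants $f$ of positive degree. The stable locus is the union of those $X_f$ on which the $\hU$-orbits are closed with finite stabilisers and $X_f\to\Spec\OO(X_f)^U$ is a principal $U$-bundle. Suppose that $d=0$ and $\chi<\sigma$. By (c), each $X_f$ is the preimage of an affine open subset of $Q_\chi$. As $\pi$ is affine, $q(X_f)$ is affine, and it equals $\Spec\OO(X_f)^U$. The statement now follows from Theorem \ref{mainthm} and Proposition \ref{prop:Y}.

Conversely, suppose that the statement holds. Then $d=0$, and $X^{ss}_\chi$ is open and dense. For $X_f$ as in the definition of stability, $\CC^*$ acts on the affine variety $X_f/U$ with finite stabilisers, and hence properly. So $\hU$ acts properly on $X_f$. If $x_n\to x$ and $g_nx_n\to x'$ in $X^{ss}_\chi$, then $x$ and $x'$ have the same image in $\Proj A_\chi$, so they lie in a common such $X_f$. Thus $\hU$ acts properly on $X^{ss}_\chi$, and $\chi<\tau$ by Theorem \ref{mainthm}(ii). The morphism $Q_\chi\to\Proj A_\chi$ is proper and bijective, hence finite. So $L_\chi$ is ample on $Q_\chi$, and $\chi<\sigma$.
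\end{proof}

\section{Three actions of $\CC^+\rtimes\CC^*$}\label{sec:ex}

In these examples $U=\CC^+$, and a coordinate has weight $k$ if $\lambda(t)$ multiplies that coordinate of each point by $t^k$.

\begin{example}[$Q_\chi$ need not be a scheme]
Deveney and Finston \cite{DeF} showed that the vector field $x_1\partial_{x_2}+y_1\partial_{y_2}+(1+x_1y_2^2)\partial_z$ generates a proper action of $\CC^+$ on $\CC^5$ whose quotient algebraic space is not a scheme. Let $X=\PP(1,1,1,1,1,1,3)$, with coordinates $x_1,y_1,w,x_2,y_2,v,z$ of weights $-2,-2,0,1,1,1,3$, and let $U$ act by the flow of
\[
x_1\partial_{x_2}+y_1\partial_{y_2}+(w^3+x_1y_2^2)\partial_z .
\]
Then $\Lie U$ has weight $3$, and for $L=\OO(3)$ the walls are $-6,0,3$. For $0\le\chi<3$ the set $K_\chi$ is the plane $x_2=y_2=v=z=0$. An element $u\ne0$ moves a point of this plane to one with
\[
(x_2,y_2,z)=\big(ux_1,\ uy_1,\ uw^3+\tfrac13u^3x_1y_1^2\big)\ne0 .
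\]
So $d=0$ and $\tau=3$. For $0<\chi<3$ the open set $\{wv\ne0\}\cong\hU\times_U\CC^5$ lies in $X^s_\chi$, and its image in $Q_\chi$ is the quotient of Deveney and Finston. Thus $Q_\chi$ is not a scheme, and in particular $\sigma\le0<\tau$.
\end{example}

\begin{example}[Properness is needed in Theorem \ref{mainthm}(ii)]
Let $X=\PP^2\times\PP^1$ and $L=\OO(1,2)$. Here $\PP^2$ is the space of polynomials $a_0z^2+a_1z+a_2$, with $a_i$ of weight $i$ and $U$ translating $z$, while $\PP^1$ has a $U$-invariant affine coordinate $w$ of weight $1$. The character $\chi=3/2$ is not separating, since $K_\chi=\{a_2=w=0\}$ and $z(z+1)$ is a translate of $z(z-1)$. Nevertheless $X^{ss}_\chi=\{(a_0,a_1)\ne0\}\times\CC^*$ is open, and the fibres of the surjection
\[
[a_0^2w^2:a_1^2-4a_0a_2]:X^{ss}_\chi\to\PP^1
\]
are the $\hU$-orbits. As $\PP^1$ is normal, this is a geometric quotient \cite[Theorem 4.2]{PV}. So Proposition \ref{prop:adapted} does not extend to higher chambers.
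\end{example}

\begin{example}[Finite generation can fail when $\tau=\wmin$]
Daigle and Freudenburg \cite{DaF} showed that the kernel of
\[
\partial=a^2\partial_c+a^3\partial_{b_1}+b_1\partial_{b_2}+b_2\partial_{b_3}
\]
on $\CC[a,c,b_1,b_2,b_3]$ is not finitely generated. Let $X=\PP(1,1,2,3,3,3)$, with coordinates $w,a,c,b_1,b_2,b_3$ of weights $0,1,3,4,5,6$. Let $U$ act by the flow of $\partial$, and let $L=\OO(N)$ be very ample. Each coordinate other than $w$ has weight at least its degree. So for $0<\chi<N$, setting $w=1$ identifies the degree $m$ part of $A_\chi$ with the weight $m\chi$ part of $\ker\partial$. Thus $A_\chi$ is a Veronese subalgebra of the domain $\ker\partial$. By the argument used for $B$ in \S4, it is not finitely generated, for any adapted $\chi$.
\end{example}

\section{Weighted projective spaces and jets}

Consider $\PP(1,\dots,1,r)$ with coordinates $x=(x_1,\dots,x_n)$ and $z$. Let $U$ be the group of substitutions $z\mapsto z+g(x)$ with $g$ a form of degree $r$, graded by scaling $z$. For $r\geq2$ it is the unipotent radical of the automorphism group, as in \cite[\S4]{BDHK}. Let $X$ be the projective space of hypersurfaces of degree $D\ge r$, with equations
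\[
F=\sum_{i=0}^kf_i(x)z^{k-i},\qquad k=\lfloor D/r\rfloor .
\]
Linearise $\OO(1)$ so that $f_i$ has weight $i$. The walls are $0,1,\dots,k$.

\begin{corollary}
For this action $d=0$ and $\tau=\lceil k/2\rceil$. For $2\le m\le k$, let $\Omega_m$ be the set of hypersurfaces whose equation has degree at least $m$ in $z$ and has no factor $(z-g(x))^m$. Then $\hU$ acts properly on $\Omega_m$ if and only if $m>k/2$. In that case $\Omega_m$ is open and its geometric quotient exists as a proper algebraic space.
\end{corollary}

\begin{proof}
The point $[f_0z^k]$ has trivial stabiliser in $U$, so $d=0$. The set $K_j$ consists of the $F$ divisible by $z^{k-j}$. It meets a nontrivial translate of itself exactly when some $F\neq0$ is divisible by $z^{k-j}(z-g)^{k-j}$ with $g\ne0$, that is, when $2(k-j)\le k$. This gives $\tau$. Now $\Omega_m=X^{ss}_\chi$ for $k-m<\chi<k-m+1$. It is dense, since it contains every $F$ with $f_0\neq0$ and nonzero discriminant in $z$. So Theorem \ref{mainthm} applies.
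\end{proof}

Adapted characters give only the case $m=k$. The threshold $\sigma$ can also lie beyond arbitrarily many walls. When $n=r=1$, so that $X$ is the space of binary forms of degree $k$, the algebra $A_\chi$ for $0<\chi<k/2$ is the algebra of $\mathrm{SL}(2)$-invariants on $\PP^1\times X$ for $\OO(k-2\chi,1)$. Classical GIT then gives condition (c), and so $\sigma\ge k/2$.

By contrast, let $\hU$ be the group of $k$-jets of reparametrisations of $(\CC,0)$, with $k\ge2$. It acts on the projective space of jets $v_1t+\dots+v_kt^k$ of curves in $\CC^n$, where $v_i$ has weight $i$ \cite[\S5]{BDHK}. The stabiliser in $U$ is trivial when $v_1\ne0$, while $v_2t^2$ is fixed by $t\mapsto t+t^k$. So $\tau=2$, and for this action the separating characters above $\wmin$ are exactly the adapted ones.

\begin{thebibliography}{99}

\bibitem{Al} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013), 2349--2402.

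\bibitem{AHLH} J. Alper, D. Halpern-Leistner and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023), 949--1038.

\bibitem{BDHK} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, \emph{Geometric invariant theory for graded unipotent groups and applications}, J. Topology 11 (2018), 826--855; arXiv:1601.00340.

\bibitem{BDHK2} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, \emph{Projective completions of graded unipotent quotients}, arXiv:1607.04181.

\bibitem{BJK} G. B\'erczi, J. Jackson and F. Kirwan, \emph{Variation of non-reductive geometric invariant theory}, Surveys in Differential Geometry 22 (2018), 49--69.

\bibitem{CM} G. Cooper and L. Modin, \emph{Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups}, arXiv:2610.38837.

\bibitem{DaF} D. Daigle and G. Freudenburg, \emph{A counterexample to Hilbert's fourteenth problem in dimension 5}, J. Algebra 221 (1999), 528--535.

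\bibitem{DeF} J. K. Deveney and D. R. Finston, \emph{A proper $\mathbb{G}_a$ action on $\CC^5$ which is not locally trivial}, Proc. Amer. Math. Soc. 123 (1995), 651--655.

\bibitem{DH} I. Dolgachev and Y. Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. IH\'ES 87 (1998), 5--56.

\bibitem{DK} B. Doran and F. Kirwan, \emph{Towards non-reductive geometric invariant theory}, Pure Appl. Math. Q. 3 (2007), 61--105.

\bibitem{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{HHJ} E. Hamilton, V. Hoskins and J. Jackson, \emph{Relative geometric invariant theory: reductive and non-reductive}, arXiv:2609.05942.

\bibitem{Ko} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990), 235--268.

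\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Mo} L. Modin, \emph{Moduli spaces for $\Theta$-strata and non-reductive quotients}, arXiv:2505.22812.

\bibitem{GIT} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, 3rd edition, Springer, 1994.

\bibitem{PV} V. Popov and E. Vinberg, \emph{Invariant theory}, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Th} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996), 691--723.

\bibitem{Za} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly 82 (1975), 813--817.

\bibitem{Zh} X. Zhang, \emph{A Hilbert--Mumford theorem for good quotients}, arXiv:2612.01259.

\end{thebibliography}

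\end{document}
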